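\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\pp{\mathbb{P}^1}
\def\Kb{\overline{K}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Products of two conjugates]{Products of two conjugates in groups of piecewise projective homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burillo, Lodha and Reeves showed that the subgroups $H(A)''$ of Monod's groups and the subgroup $G_0'$ of the Lodha--Moore group are simple. We prove the optimal quantitative form of this: each of these groups equals $CC^{-1}$ for every nontrivial conjugacy class $C$. In particular all their elements are commutators. The same holds for the commutator subgroup of Thompson's group $F$, and of any locally moving group of compactly supported homeomorphisms of the line. The previous bounds were six conjugates and two commutators. We also identify the quotient $H(A)/H(A)''$ for every ring $A$, and reduce commutator length in $H(A)$ to that in the affine group.
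\end{abstract}

\maketitle

\section*{Introduction}

To each subring $A$ of $\rr$, Monod \cite{Monod} attached a group $H(A)$ of piecewise projective homeomorphisms of the line. It has no non-abelian free subgroups, and it is non-amenable if $A\ne\zz$. Lodha and Moore \cite{LM} found finitely presented groups $G_0<G$ with both properties inside $H=H(\rr)$. These two groups contain Thompson's group $F$.

Burillo, Lodha and Reeves \cite{BLR} proved that $H(A)''$ and $G_0'=G''$ are simple, and lie in every nontrivial normal subgroup of the ambient groups. They left open the computation of $H(A)/H(A)''$. Their theorems say that, given $g\ne1$, every element of the simple subgroup is a product of conjugates of $g^{\pm1}$. They do not say how many are needed.

A general bound is due to Gal and Gismatullin \cite[Theorem 1.1]{GG}, building on \cite{BIP}. Let $K$ be a group of compactly supported homeomorphisms of $\rr$ which is \emph{proximal}, that is, it moves any compact set into any open interval. They show that for $1\neq g\in K'$, every element of $K'$ is a product of at most six conjugates of $g^{\pm1}$, and also of two commutators. To our knowledge these were the best bounds for the groups above, and even for $F$. Two conjugates were known to suffice in groups where infinitely many elements can be patched together \cite{Anderson,DS}, but that method is not available for maps with finitely many pieces.

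We obtain the exact values. Write $P_A$ for the set of fixed points of hyperbolic elements of $PSL_2(A)$, and $B_A$ for the group of maps $t\mapsto\lambda^2t+r$ with $\lambda\in A^\times$ and $r\in A$.

\begin{thm1}
Let $A$ be any subring of $\rr$ and let $S=H(A)''$.
\begin{enumerate}
\item $S=CC^{-1}$ for every nontrivial conjugacy class $C$ of $S$. In particular every element of $S$ is a commutator in $S$.
\item Let $1\ne g\in H(A)$, and let $n$ be least such that every element of $S$ is a product of at most $n$ conjugates of $g^{\pm1}$ in $H(A)$. Then $n=2$ if $g$ fixes a point of $P_A$, and $n=4$ otherwise. If $A^\times\ne\{\pm1\}$, then always $n=2$.
\item There is an isomorphism
\[
H(A)/S\cong
\begin{cases}
B_A\times B_A\times M_A&\text{if }A^\times\neq\{\pm1\},\\
A\times M_A&\text{if }A^\times=\{\pm1\},
\end{cases}
\]
where $M_A$ is the relative second homology group defined in Section~\ref{sec:H}. We have $M_\rr\cong\rr$, and $M_\zz$ is free abelian of infinite rank.
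\item The commutator length in $H(A)$ of an element $1\ne h\in H(A)'$ is the maximum of $1$ and the commutator lengths in $B_A$ of the germs of $h$ at $\pm\infty$. In particular every element of $H'$ is a commutator in $H$.
\end{enumerate}
\end{thm1}

For the finitely presented groups the result reads as follows.

\begin{thm2}
Let $\Gamma$ be $F$ or $G_0$. Then:
\begin{enumerate}
\item $\Gamma'=CC^{-1}$ for every nontrivial conjugacy class $C$ of $\Gamma$ or of $\Gamma'$.
\item Every element of $\Gamma'$ is a commutator in $\Gamma'$.
\end{enumerate}
For the group $G$:
\begin{enumerate}
\item $G''\subseteq CC^{-1}$ for every nontrivial conjugacy class $C$ of $G$.
\item $G/G''\cong BS(1,2)\times BS(1,2)\times\zz$.
\item Every element of $G'$ is a commutator in $G$.
\end{enumerate}
\end{thm2}

Both theorems rest on one dynamical argument. Following \cite{BMRT}, a group of homeomorphisms of $\rr$ is \emph{locally moving} if every point of every open interval $I$ is moved by an element supported in $I$.

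\begin{thm3}
Let $K$ be a locally moving group of compactly supported homeomorphisms of $\rr$. For every $1\neq g\in K$ and every $h\in K'$ there are $a,b\in K'$ with
\[
h=aga^{-1}\cdot bg^{-1}b^{-1}.
\]
\end{thm3}

For instance, since $\mathrm{Diff}^\infty_c(\rr)$ is perfect \cite{Thurston}, each of its elements is a single commutator. Proposition~\ref{example} shows that ``locally moving'' cannot be weakened to ``proximal''.

To write $h$ as a commutator we look for $v$ such that $h^{-1}v$ is conjugate to $v$, as Tsuboi does for homeomorphisms of spheres \cite{Tsuboi}. On the line the obstruction is Mather's invariant \cite{Mather}, which was studied for $H$ in \cite{MO}. It is well known that this invariant can be altered by perturbing a map inside fundamental domains \cite{BCW}, and in \cite{EM} it is removed in this way at the cost of further commutators. Our new step removes it at no cost. We arrange that $v=h^2$ on a long interval. Conjugating $v$ inside that interval leaves the class of $v$ unchanged, but it can change the invariant of $h^{-1}v$ by prescribed commutators.

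\section{Background}

Homeomorphisms are increasing and are composed from right to left, and $[a,b]=aba^{-1}b^{-1}$. Inequalities between maps are pointwise, and $f$ is \emph{positive} if $f(t)>t$ for all $t$. If $C$ is a conjugacy class, then the set $CC^{-1}=C^{-1}C$ consists of commutators and is closed under conjugation and inversion.

Let $\Gamma$ be a group of homeomorphisms of $\rr$. For an open interval $I$, let $\Gamma_I$ be the subgroup of elements whose support is a compact subset of $I$, and let $\Gamma_c=\Gamma_\rr$. Let $\Gamma_+$ be the subgroup of elements which are trivial near $-\infty$, and $\Gamma_-$ the subgroup of those which are trivial near $+\infty$.

Throughout this section $K$ is a locally moving group of compactly supported homeomorphisms. The first lemma is standard, and its last part comes from \cite{BIP}.

\begin{lem}\label{basic}
Let $I$ be an open interval and $D\subset I$ a compact set.
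\begin{enumerate}
\item $K_I$ moves $D$ into any open subinterval of $I$. If $I$ is bounded, every homeomorphism of $\overline I$ is a uniform limit of elements of $K_I$.
\item Any finite subset of $K$ is conjugated into $K_I$ by an element of $K$ fixing $D$ pointwise. Hence $K'\cap K_I=(K_I)'$.
\item If $f\in K$ and $f(D)\subset I$, then $f$ agrees on $D$ with an element of $(K_I)'$.
\item Every element of $(K_I)'$ is a product of two commutators in $K_I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x$ lies in a bounded open interval $W$, the supremum and infimum of the $K_W$-orbit of $x$ are fixed by $K_W$, so they are the ends of $W$. Varying $W$, we see that all $K_I$-orbits in $I$ are dense. Take points $x_1<\dots<x_n$ and disjoint open intervals $V_1<\dots<V_n$ with compact closure in $I$. First move $x_n$ to the left of $V_1$. Then move $x_n,\dots,x_1$ in turn into $V_n,\dots,V_1$, each by an element supported between its current neighbours. Both assertions follow.

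(2) Enlarge $D$ to a compact interval in $I$ and apply (1) to the two components of $\rr\setminus D$. If $h\in K'\cap K_I$, use this with $D=\supp h$ and the entries of an expression of $h$ as a product of commutators.

(3) Choose $k\in K$ moving $\supp f$ off $D$. Then $[f,k]$ agrees with $f$ on $D$. Conjugate it into $K_I$ while fixing $D\cup f(D)$ pointwise.

(4) Let $d=c_1\cdots c_n$, where $c_i=[a_i,b_i]$ with $a_i,b_i\in K_I$. Choose $f\in K_I$ which moves an interval containing the supports of all $a_i,b_i$ off itself. Put $p=\prod_{i=0}^{n-1}f^i(c_{i+1}\cdots c_n)f^{-i}$. Then
\[
d=[p,f]\cdot\Big[\prod_{i=1}^nf^ia_if^{-i},\ \prod_{i=1}^nf^ib_if^{-i}\Big].\qedhere
\]
\end{proof}

A group is \emph{closed under gluing} if, whenever two of its elements $f,g$ agree near a point $x$, it contains the map equal to $f$ on $(-\infty,x]$ and to $g$ on $[x,\infty)$. This is the operation of \cite[Lemma 4.6]{BLR}. Let $\Kb$ be the group of all homeomorphisms of $\rr$ which agree on each compact set with some element of $K$.

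\begin{lem}\label{closure}
\begin{enumerate}
\item $\Kb$ is closed under gluing. If $K$ is closed under gluing, then $\Kb_c=K$.
\item $K$ is normal in $\Kb$, the group $K/K'$ is central in $\Kb/K'$, and $[\Kb_-,\Kb_+]\subseteq K'$.
\item If $\Gamma_c=K$ and $\Gamma$ is generated by $\Gamma_-\cup\Gamma_+$, then $\Gamma\subseteq\Kb$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to glue $f\in\Kb$ to the identity, where $f$ is trivial on $[x-\epsilon,x+\epsilon]$. For large $R$ choose $f_0\in K$ equal to $f$ on $[-R,R]$, and $k\in K_{(x,\infty)}$ with $k(x+\epsilon)>R$. Then $kf_0k^{-1}$ agrees with the glued map on $[-R,R]$. For the second assertion, an element of $\Kb_c$ is obtained from an element of $K$ by gluing the identity on both sides.

(2) If $f\in\Kb$ and $k\in K$, then $fkf^{-1}=f_0kf_0^{-1}$ for any $f_0\in K$ agreeing with $f$ on $\supp k$. This gives the first two claims. If $e_\pm\in\Kb_\pm$, some $K$-conjugate of $e_+$ has support disjoint from that of $e_-$, and this conjugate equals $e_+$ modulo $K'$.

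(3) If $f\in\Gamma_\pm$ and $D$ is compact, some $k\in K$ moves $\supp f$ off $D$. Then $[f,k]\in K$ agrees with $f$ on $D$.
\end{proof}

We call $\Gamma$ \emph{admissible} if it is locally moving, closed under gluing, and generated by $\Gamma_-\cup\Gamma_+$. In that case $\Gamma=\Gamma_-\Gamma_+$, so the germs of an element at the two ends can be chosen independently. Moreover $\Gamma\subseteq\overline{\Gamma_c}$, and by gluing, $\Gamma$ contains every element of $\overline{\Gamma_c}$ which agrees near each end with an element of $\Gamma$.

\section{Commutators for locally moving groups}

Up to the end of the proof of Theorem~\ref{main}, $K$ is a locally moving group of compactly supported homeomorphisms which is closed under gluing. The next proposition is the main step.

\begin{prop}\label{key}
Let $u,g\in\Kb$ be positive with $g\in uK'$, and let $x\in\rr$. There are $\psi\in K$ supported in $(u^2(x),u^{20}(x))$, and $c\in\Kb_+$ equal to a power of $g$ near $+\infty$, such that
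\[
u^{-1}\psi u^2\psi^{-1}=cgc^{-1}.
\]
\end{prop}

\begin{proof}
Conjugating everything by a homeomorphism, we assume that $u(t)=t+1$ and $x=0$. Write $f^{(n)}=u^nfu^{-n}$. A \emph{unit interval} is an open interval of length one. If $\phi\in K$ is supported in a unit interval, let $\widehat\phi=\prod_{n\in\zz}\phi^{(n)}\in\Kb$ be its periodic extension.

\smallskip
Step 1: Mather's invariant. Let $w\in uK$ be positive. The maps $w^nu^{-n}$ lie in $K$. Since $w=u$ near $-\infty$, their restrictions to any half-line $(-\infty,R]$ stabilize as $n\to+\infty$. The limit $c_w$ is trivial near $-\infty$ and satisfies $c_wu=wc_w$. It is onto because $w$ is positive, so $c_w\in\Kb_+$. Near $+\infty$ it commutes with $u$, so it agrees there with a unique homeomorphism $\Delta(w)$ commuting with $u$. We have $\Delta(w)\in\Kb$ and $\Delta(u)=\id$. We need two properties.

\smallskip
(A) \emph{If $\Delta(w)=u^k\Delta(g)$, then $w=cgc^{-1}$ for some $c\in\Kb_+$ equal to $g^k$ near $+\infty$. Moreover $w\in gK'$.}

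Take $c=c_wc_g^{-1}$. For the last claim, glue an element of $K$ to $g$ to get $e\in\Kb_+$ with $e^{-1}g\in\Kb_-$. By Lemma~\ref{closure}, both $e$ and $ce^{-k}\in K$ commute with $g$ modulo $K'$. Hence so does $c$.

\smallskip
(B) \emph{If $w=u$ on $[s,\infty)$ and $\phi\in K_{(s,s+1)}$, then $w\phi$ is positive and $\Delta(w\phi)=\widehat\phi\,\Delta(w)$.}

For $t\in(s,s+1)$ we have $w\phi(t)=\phi(t)+1>t$, so $w\phi$ is positive. Each $w$-orbit meets $[s,s+1)$ in exactly one point $z$, and continues as $z+n$. The $w\phi$-orbit with the same past also reaches $z$, and continues as $\phi(z)+n$. This is the stated formula.

\smallskip
Step 2: We express the invariant of $g$ by four commutators. Choose $k$ so that $m=u^k\Delta(g)$ satisfies $|m(0)|\le 1/2$, and a unit interval $I$ containing $0$ and $m(0)$. By Lemma~\ref{basic}(3), some $\gamma\in(K_I)'$ agrees with $m$ near $0$. Then $\widehat\gamma^{-1}m$ is trivial near every integer. By gluing, it equals $\widehat d$ for some $d\in K_{(0,1)}$.

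By (B) we have $\Delta(ud\gamma^{(2)})=\widehat\gamma\,\widehat d=m$. By (A) it follows that $ud\gamma^{(2)}\in gK'=uK'$, so $d\in K'$. We apply Lemma~\ref{basic}(2) and (4) to $d$ and $\gamma$, and obtain
\[
m=[\widehat a_4,\widehat b_4]\,[\widehat a_3,\widehat b_3]\,[\widehat a_2,\widehat b_2]\,[\widehat a_1,\widehat b_1],
\]
where $a_i,b_i\in K$ are supported in a unit interval $I_i$. Translating $a_i,b_i$ by an integer does not change their periodic extensions, so we may assume that $I_i\subset(5i-5,5i-3)$.

\smallskip
Step 3: Put
\[
\psi=\prod_{i=1}^4(b_i^{-1})^{(2)}(a_i^{-1})^{(3)},
\]
which is supported in $(2,20)$. Then
\[
u^{-1}\psi u^2\psi^{-1}=u\,\psi^{(-2)}\psi^{-1}
=u\prod_{i=1}^4 b_i^{-1}\,(a_i^{-1})^{(1)}\,b_i^{(2)}\,a_i^{(3)}.
\]
The sixteen factors after $u$ are supported in the disjoint unit intervals $I_i+j$, $0\le j\le3$, and they are listed from left to right. By (B), this map is positive and its invariant is $m$. Now (A) finishes the proof.
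\end{proof}

Let $h,v\in\Kb$. We say that $v$ is \emph{adapted} to $h$ if $v>\max(\id,h)$ everywhere, and $v=h^2$ on an interval $J=[x,h^{20}(x)]$ with $h(x)>x$.

\begin{lem}\label{adapted}
Let $v$ be adapted to $h$, and let $g\in h^{-1}vK'$ be positive. Then
\[
h=\psi v\psi^{-1}\cdot cg^{-1}c^{-1}
\]
for some $\psi\in K$ and some $c\in\Kb_+$ equal to a power of $g$ near $+\infty$.
\end{lem}

\begin{proof}
The map $u=h^{-1}v$ is positive and agrees with $h$ on $J$. So $v=u^2$ on $[x,u^{18}(x)]$. Take $\psi$ and $c$ from Proposition~\ref{key}. The image of $[x,u^{18}(x)]$ under $u^2$ contains $\supp\psi$, so $v^{-1}\psi v=u^{-2}\psi u^2$. Therefore
\[
h^{-1}\psi v\psi^{-1}=uv^{-1}\psi v\psi^{-1}=u^{-1}\psi u^2\psi^{-1}=cgc^{-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{exists}
Let $h,f\in\Kb$. Suppose that $h(x)>x$ for some $x$, and that $f>\max(\id,h)$ outside a compact set. Then some $v\in fK$ is adapted to $h$.
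\end{lem}

\begin{proof}
Let $J=[x,h^{20}(x)]$, on which $h^2>h>\id$. Since $f^{-1}h^2\in\Kb$, some $w\in fK$ equals $h^2$ on $J$. The homeomorphism $\rho=w^{-1}\circ\max(\id,h)$ satisfies $\rho<\id$ on $J$ and outside some bounded open interval $I\supset J$. Choose $\epsilon>0$ with $\rho+\epsilon<\id$ on $J\cup\partial I$. Then $\max(\id,\rho+\epsilon)$ restricts to a homeomorphism of $\overline I$ which is trivial on $J$. By Lemma~\ref{basic}(1), it is at uniform distance less than $\epsilon$ on $\overline I$ from some $k\in K$ supported in $I\setminus J$. Hence $k>\rho$ on all of $\rr$, and $v=wk$ is adapted to $h$.
\end{proof}

For $g\in\Kb$, let $N(g)$ be the group of elements of $\Kb$ which agree near each end with some power of $g$. It contains $K$ and $g$.

\begin{thm}\label{main}
Let $1\ne g\in\Kb$, and let $C$ be the conjugacy class of $g$ in $N(g)$. Then $K'\subseteq CC^{-1}$.
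\end{thm}

\begin{proof}
Let $1\neq h\in K'$. We are free to invert $g$, and to invert or conjugate $h$. So we assume that each of $g$ and $h$ moves some point to the right.

Case (1): $g$ is positive. By Lemma~\ref{exists}, some $w\in gK$ is adapted to $h$. Put $v=w^ngw^{-n}$. The support of $w^{-1}v$ is $w^n(\supp w^{-1}g)$, which tends to $+\infty$ with $n$. For large $n$, the positive map $v$ therefore agrees with $w$ on $\supp h$, and so it is adapted to $h$. It is the conjugate of $g$ by $w^ng^{-n}\in K$, so $g\in vK'=h^{-1}vK'$. Lemma~\ref{adapted} gives
\[
h=aga^{-1}\cdot cg^{-1}c^{-1},
\]
where $a\in K$, and $c\in\Kb_+$ equals a power $g^k$ near $+\infty$.

Case (2): $g$ is arbitrary. Let $U$ be a component of $\{t:g(t)>t\}$. By Lemma~\ref{basic}(2) we may assume that $h\in(K_U)'$. We regard $U$ as a copy of the line, on which $K_U$ is locally moving and closed under gluing. By Lemma~\ref{basic}(3), $g|_U\in\overline{K_U}$. So Case (1) gives $a$, $c$ and $k$ on $U$. Extend $c$ by the identity to the left of $U$ and by $g^k$ to the right of $U$. The extension is obtained by gluing the identity, an element of $K_U$, and $g^k$, so it lies in $N(g)$. Outside $U$ both $a$ and $c$ commute with $g$, and $h$ is trivial. Hence the displayed equation holds on $\rr$.
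\end{proof}

\begin{proof}[Proof of Theorem 3]
Now $K$ need not be closed under gluing, but the larger group $\Kb_c$ is, by Lemma~\ref{closure}(1). Apply Theorem~\ref{main} to this group. As $g$ has compact support, we obtain the required equation with $a,b\in\Kb_c$. By Lemma~\ref{basic}(3), $a$ and $b$ agree on $\supp g$ with elements of $K'$. These elements give the same conjugates of $g$.
\end{proof}

In particular $K'$, which is nontrivial by Lemma~\ref{basic}(3), is simple and perfect. We now turn to groups with nontrivial germs at infinity.

\begin{cor}\label{admissible}
Let $\Gamma$ be admissible and let $K=\Gamma_c$.
\begin{enumerate}
\item $K'\subseteq CC^{-1}$ for every nontrivial conjugacy class $C$ of $\Gamma$.
\item Suppose that $\Gamma'\cap K=K'$, and that the groups of germs of $\Gamma$ at $\pm\infty$ are nontrivial and consist of affine germs. Then the commutator length of $1\neq h\in\Gamma'$ is the maximum of $1$ and the commutator lengths of its two germs.
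\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{main}, since $N(g)\subseteq\Gamma$ for $g\in\Gamma$.

In (2), the maximum $n$ is clearly a lower bound. After multiplying $h$ by $n-1$ commutators with suitable germs, it remains to show that an element $1\neq h\in\Gamma'$ whose two germs are commutators is a commutator. We may assume that $h$ moves some point to the right.

Each germ of $h$ lies in $DD^{-1}$ for a nontrivial conjugacy class $D$ of germs. A nontrivial affine germ has no fixed points. Since $DD^{-1}=D^{-1}D$, we may take the germs in $D$ to move points to the right. So there are $f,b\in\Gamma$ with $f>\id$ and $h^{-1}f=bfb^{-1}>\id$ near both ends. By Lemma~\ref{exists}, some $v\in fK$ is adapted to $h$. The map $g=bvb^{-1}$ is positive, and $g^{-1}h^{-1}v\in\Gamma'\cap K=K'$. By Lemma~\ref{adapted}, $h$ is the product of a conjugate of $v$ and a conjugate of $v^{-1}$ in $\Gamma$.
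\end{proof}

Theorem 3 does not extend to all the groups considered in \cite{GG}.

\begin{prop}\label{example}
There are a proximal group $K$ of compactly supported homeomorphisms of $\rr$, and nontrivial $g,h\in K'$, such that $h$ is not a product of at most two conjugates of $g^{\pm1}$.
\end{prop}

\begin{proof}
Order $\Omega=\bigoplus_{q\in\qq}\qq e_q$ by the sign of the nonzero coefficient of largest index. Its Dedekind completion is order isomorphic to $\rr$. Let $\Omega_{\le q}$ and $\Omega_{<q}$ be the spans of the corresponding basis vectors. A \emph{ball} is a coset of some $\Omega_{\le q}$, and its points have coordinates $(n,z)\in\qq\times\Omega_{<q}$. Two balls are nested or disjoint, and no ball is a finite union of smaller ones.

Let $K$ be the group of boundedly supported order automorphisms of $\Omega$ which permute the balls, and which map each ball to its image by a formula
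\[
(n,z)\mapsto(\lambda n+r,f_n(z)),\qquad\text{with all but finitely many $f_n$ equal.}
\]
It contains the following maps, extended by the identity: the translations of a ball, the dilation $(n,z)\mapsto(2n,z)$ of a ball, and the maps of $\Omega_{\le q}$ induced by order automorphisms of its index set. So $K$ is transitive on balls, and hence proximal. The translation $\tau_W(n,z)=(n+1,z)$ of a ball $W$ is conjugate to its square, so it lies in $K'$.

Let $g=\tau_W$, and let $h=\tau_{W_1}\tau_{W_2}\tau_{W_3}$ for three disjoint balls. A conjugate $f$ of $g^{\pm1}$ moves exactly the points of one ball, where it shifts the first coordinate by a constant $r\ne0$. By the condition on the conjugating element, for each $n$ and all large $m$ we have
\begin{equation}\label{holonomy}
f^{2m}(n-mr,z)=(n+mr,z)\quad\text{for all }z.
\end{equation}
The set of points moved by $h$ is not a union of one or two balls. So $h$ is not such a conjugate, and if $h=f_1f_2^{-1}$ for two such conjugates, then they have the same ball and the same $r$. But $f_1=hf_2\ge f_2$, with strict inequality at some $\omega$. Then $f_1^{2m}>f_2^{2m}$ at $f_2^{-m}(\omega)$ for all $m\geq1$, contradicting \eqref{holonomy}.
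\end{proof}

We do not know whether every element of $K'$ is a commutator when $K$ is only assumed to be proximal.

\section{Commutators for $G_0$ and $G$}

We recall what we need from \cite{LM}. The group $F$ is realized as the group of piecewise $PSL_2(\zz)$ homeomorphisms of $\rr$ with rational breakpoints, and it is locally moving. It is generated by $x_0(t)=t+1$ and an element $x_1\in F_+$ with $x_1^{-1}x_0\in F_-$.

Each finite binary word $\mathtt s$ labels a closed interval of the Farey subdivision of the line, and a homeomorphism $y_{\mathtt s}$ supported in that interval. The interval is bounded exactly when $\mathtt s$ is not constant. A given rational is not interior to it once $\mathtt s$ is long enough. The group $G$ is generated by $F$ and all the $y_{\mathtt s}$, and $G_0$ by $F$ and those with $\mathtt s$ not constant. Also $G=\langle G_0,y_{\mathtt 0},y_{\mathtt 1}\rangle$, where $y_{\mathtt 0}(t)=t/2$ on its support $(-\infty,0]$ and $y_{\mathtt 1}(t)=2t$ on its support $[0,\infty)$. By \cite[Lemma 5.4]{LM}, for every $l$ each element of $G$ can be written as $wf$, where $f\in F$ and $w$ is a word in the $y_{\mathtt s}^{\pm1}$ with $|\mathtt s|\ge l$.

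\begin{lem}
The groups $F$, $G_0$ and $G$ are admissible, and $G_c=(G_0)_c$.
\end{lem}

\begin{proof}
All three groups are locally moving and are generated by elements trivial near one end. Clearly $F$ is closed under gluing.

Suppose that $g\in G$ fixes each point of a finite set of rationals. This set cuts the line into closed intervals. Write $g=wf$ with $l$ so large that each letter of $w$ is supported in one of them. Then $f$ preserves these intervals. So the restriction of $g$ to each of them, extended by the identity, lies in $G$, and it lies in $G_0$ if the interval is bounded. Hence $G$ is closed under gluing and $G_c\subseteq G_0$. It follows that $G_0$ consists of all elements of $G$ whose two germs are integer translations, so it too is closed under gluing.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\Gamma$ be $F$ or $G_0$, and let $K=\Gamma_c$. Since $\Gamma$ is generated by $K$, $x_1$ and $x_1^{-1}x_0$, Lemma~\ref{closure}(2) gives $\Gamma'=K'$. The statements about $\Gamma$ now follow from Theorem 3 and Corollary~\ref{admissible}(1).

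Next let $K=G_c=(G_0)_c$. We have $G_0/K\cong\zz^2$, and $G_0/K'=G_0/G_0'\cong\zz^3$ by \cite[Lemma 2.1]{BLR}. So $K/K'\cong\zz$. Each of $G_\pm/K'$ is a central extension, with kernel $K/K'$, of the group of germs
\[
BS(1,2)=\langle \delta,\tau\mid \delta\tau\delta^{-1}=\tau^2\rangle,\qquad \delta(t)=2t,\quad\tau(t)=t+1.
\]
Such an extension splits: if lifts satisfy $\tilde\delta\tilde\tau\tilde\delta^{-1}=\tilde\tau^2z$ with $z$ central, replace $\tilde\tau$ by $\tilde\tau z$. The two sections commute by Lemma~\ref{closure}(2), so
\[
G/K'\cong BS(1,2)\times BS(1,2)\times K/K'.
\]
Hence $G'\cap K=K'$. This quotient is metabelian and $K'$ is perfect, so $G''=K'$. Every element of $BS(1,2)'$ is a translation $\theta$, and $\theta=[\delta,\theta]$. Corollary~\ref{admissible} gives the remaining statements.
\end{proof}

In particular $G'/G''\cong\zz[1/2]^2$. This corrects the value $\zz^2$ given in \cite[Proposition 3.4]{BLR}; the germs of $G'$ include all dyadic translations.

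\section{Commutators for $H(A)$}\label{sec:H}

The group $H(A)$ consists of the homeomorphisms of $\pp=\rr\cup\{\infty\}$ which fix $\infty$ and are piecewise in $PSL_2(A)$, with finitely many breakpoints, all in $P_A$. We have $\infty\in P_A$ exactly when $A^\times\ne\{\pm1\}$ \cite[Lemma 4.1]{BLR}. If $\infty\notin P_A$, each element is the same translation near both ends.

We work on the universal cover $X\cong\rr$ of $\pp$. Let $\Lambda$ be the group of all lifts to $X$ of elements of $PSL_2(A)$, and let $P\subseteq X$ be the preimage of $P_A$. The stabilizer $\Lambda_p$ of a point $p$ maps isomorphically onto the corresponding stabilizer in $PSL_2(A)$. Let $\mathcal R$ be a set of representatives for the $\Lambda$-orbits in $P$. We define
\[
M_A=H_2\big(\Lambda,\{\Lambda_p\}_{p\in\mathcal R};\zz\big),
\]
the second homology group of the pair $(B\Lambda,\bigsqcup_{p\in\mathcal R}B\Lambda_p)$. It fits in the exact sequence
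\begin{equation}\label{sequence}
\bigoplus_{p\in\mathcal R}H_2(\Lambda_p)\to H_2(\Lambda)\to M_A\to\bigoplus_{p\in\mathcal R}H_1(\Lambda_p)\to H_1(\Lambda).
\end{equation}

Let $E$ be the group of homeomorphisms of $X$ which are piecewise in $\Lambda$, with finitely many breakpoints, all in $P$. For $f\in E$, let $f_t,f_{t+}\in\Lambda$ be its pieces immediately to the left and right of $t$. Its \emph{jump} at $t$ is $j_t(f)=f_t^{-1}f_{t+}\in\Lambda_t$. For $p\in P$ and $\gamma\in\Lambda_p$, let $\sigma_p(\gamma)\in E_+$ be the identity to the left of $p$ and $\gamma$ to the right. If $f\in E_+$ has breakpoints $p_1<\dots<p_n$, then
\begin{equation}\label{jumps}
f=\sigma_{p_1}(j_{p_1}(f))\cdots\sigma_{p_n}(j_{p_n}(f)).
\end{equation}

\begin{lem}\label{generated}
The stabilizers $\Lambda_p$, $p\in P$, generate $\Lambda$, and $E$ is admissible.
\end{lem}

\begin{proof}
Clearly $E$ is closed under gluing. The pairs of fixed points of hyperbolic elements of $PSL_2(\zz)$ are dense in $\pp\times\pp$. Using a lift of such an element between two adjacent fixed points, and the identity elsewhere, we see that $E$ is locally moving.

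Let $\Theta$ be the subgroup generated by the $\Lambda_p$. It contains all pieces of elements of $E_c$, so its orbits are dense. Let $\gamma\in\Lambda$. Choose $\eta\in\Theta$ with an attracting fixed point $q$, a compact interval $J$ with $\gamma(J)$ in the basin of $q$, and $\nu\in\Theta$ sending $q$ into the interior of $J$. For large $n$, the element $\nu\eta^n\gamma$ maps $J$ into its interior. So it has a fixed point and covers a hyperbolic element. Hence it lies in some $\Lambda_p$ with $p\in P$, and $\gamma\in\Theta$.

Finally, $E=\Lambda E_+$, and each $\gamma\in\Lambda_p$ is the product of $\sigma_p(\gamma)$ and an element of $E_-$.
\end{proof}

The next proposition is in the spirit of Greenberg's work \cite{Greenberg}, which relates piecewise projective maps to the homology of the universal cover of $PSL_2(\rr)$ by means of Haefliger classifying spaces. We give a direct proof.

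\begin{prop}\label{homology}
$E_c/E_c'\cong M_A$.
\end{prop}

\begin{proof}
A \emph{marked extension} is a central extension $\pi\colon Y\to\Lambda$ together with homomorphic sections $s_p\colon\Lambda_p\to Y$, $p\in P$, such that
\begin{equation}\label{marked}
y\,s_p(\gamma)\,y^{-1}=s_{\delta(p)}(\delta\gamma\delta^{-1})\qquad\text{whenever }\pi(y)=\delta.
\end{equation}
Because the extension is central, the sections for $p\in\mathcal R$ may be chosen freely, and they determine the others. So marked extensions with kernel $Z$ are classified by $H^2(\Lambda,\{\Lambda_p\}_{p\in\mathcal R};Z)$. The last map in \eqref{sequence} is onto by Lemma~\ref{generated}. Hence the first relative homology group embeds in $\bigoplus_{\mathcal R}\zz$, and is free. By universal coefficients, marked extensions with kernel $Z$ are classified by $\Hom(M_A,Z)$.

The germ at $+\infty$ makes $Y_0=E_+/E_c'$ a central extension of $\Lambda$ with kernel $E_c/E_c'$, by Lemmas~\ref{generated} and~\ref{closure}. The maps $\sigma_p$ mark it. Indeed, an element of $E_+$ with germ $\delta$ lies in $\delta E_-$, and $E_-$ commutes with $E_+$ modulo $E_c'$.

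Let $Y$ be any marked extension. For $f\in E_+$ put
\[
\Psi_t(f)=\prod_{p<t}s_p(j_p(f)),
\]
with the factors in increasing order of $p$. Then $\pi\Psi_t(f)=f_t$. We claim that $\Psi_t(fg)=\Psi_{g(t)}(f)\Psi_t(g)$ for $f,g\in E_+$. This is clear for $t$ near $-\infty$. The chain rule gives $j_p(fg)=g_p^{-1}j_{g(p)}(f)g_p\cdot j_p(g)$, so by \eqref{marked}
\[
\Psi_p(g)\,s_p(j_p(fg))=s_{g(p)}(j_{g(p)}(f))\,\Psi_p(g)\,s_p(j_p(g)).
\]
Thus the claim persists as $t$ crosses any of the finitely many relevant points $p$. Taking $t$ large, we get a homomorphism $\Psi\colon E_+\to Y$ over $\Lambda$ with $\Psi\sigma_p=s_p$. It is the only one, by \eqref{jumps}. It maps $E_c$ into the abelian group $Z$, so it factors through $Y_0$.

Hence each marked extension is the pushout of $Y_0$ along a unique homomorphism $E_c/E_c'\to Z$. So $\Hom(E_c/E_c',Z)\cong\Hom(M_A,Z)$ naturally in $Z$, which proves the proposition.
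\end{proof}

\begin{proof}[Proof of Theorem 1, parts (1), (3) and (4)]
Identify $\rr\subset\pp$ with a component $I$ of its preimage in $X$. Then $K=H(A)_c$ is identified with $E_I$, so it is locally moving and closed under gluing. By Lemma~\ref{basic}(2) and Proposition~\ref{homology},
\[
K/K'\cong E_c/E_c'\cong M_A.
\]
Prolonging the first and last pieces gives a homomorphism $f\mapsto f^*$ from $H(A)$ to $E$. As $E\subseteq\overline{E_c}$, Lemma~\ref{basic}(3) shows that $H(A)\subseteq\Kb$.

We extend the map $K\to E_c/E_c'$ to a homomorphism $\mu$ on $H(A)$. Suppose first that $\infty\in P_A$. Extension by the identity outside $I$ embeds $H(A)$ in $E_c$, and this defines $\mu$. In this case $H(A)$ is closed under gluing, and each of its elements can be glued to an element of $K$. So $H(A)$ is admissible, and the germs identify $H(A)/K$ with $B_A\times B_A$.

Suppose next that $\infty\notin P_A$, so that $H(A)/K\cong A$. If $f$ is translation by $r$ near infinity, let $\tau_r\in\Lambda$ be the lift of this translation fixing the ends of $I$. Put $\mu(f)=\tau_r^{-1}f^*E_c'$. This is a homomorphism because $E$ acts trivially on $E_c/E_c'$.

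In both cases the germs and $\mu$ give
\[
H(A)/K'\cong H(A)/K\times M_A.
\]
It follows that $H(A)'\cap K=K'$. This quotient is metabelian and $K'$ is perfect, so $S=K'$. This proves the isomorphism in (3), and (1) follows from Theorem 3. If $\infty\notin P_A$, then $H(A)'=S$ and (4) follows from (1). Otherwise it follows from Corollary~\ref{admissible}(2). For the last sentence of (4), every translation is a commutator in $B_\rr$.

For $A=\zz$, the group $\Lambda$ is the braid group on three strands, so $H_2(\Lambda)=0$ and $H_1(\Lambda)=\zz$. Each $\Lambda_p$ is infinite cyclic, and $\mathcal R$ is infinite because $P_\zz$ is the set of all real quadratic irrationals. By \eqref{sequence}, $M_\zz$ is free abelian of infinite rank.

For $A=\rr$, call an element of $K$ a \emph{bump on $[p,q]$} if it is projective there and trivial elsewhere. The bumps on $[p,q]$ form a copy of $\rr$ acting transitively on $(p,q)$. Let $f\in K$ have its breakpoints among $p_1<\dots<p_n$, with $n\ge3$. Multiplying on the left by a bump on $[p_1,p_n]$, we make it fix $p_2$ without creating other breakpoints. A bump on $[p_1,p_2]$ then removes $p_1$. So the bumps generate $K$. All the groups of bumps are conjugate in $H$, which acts trivially on $K/K'$, so any one of them maps onto $K/K'$. It also maps injectively, as is seen from the homomorphism $f\mapsto\sum_t\log\big(f'(t+)/f'(t-)\big)$. Hence $M_\rr\cong\rr$.
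\end{proof}

\begin{proof}[Proof of Theorem 1, part (2)]
The moved sets of all conjugates of $g^{\pm1}$ have the same finite number of components, while this number is unbounded on $S$. So $n\ge2$. Also $[g,k]$ is a nontrivial element of $K$ for some $k\in K$, so Theorem 3 gives $n\le4$. Let $C$ be the conjugacy class of $g$ in $H(A)$.

Case (1): $g$ fixes a point $p\in P_A$. If $\infty\in P_A$, this holds for every $g$, and Corollary~\ref{admissible}(1) gives $n=2$. Otherwise cut $g$ at $p$ into two commuting homeomorphisms $g_-$ and $g_+$ of $\rr$. Any $a\in N(g)$ can be multiplied on the right by powers of $g_\pm$ to give an element of $K$, without changing $aga^{-1}$. So Theorem~\ref{main} gives $S\subseteq CC^{-1}$.

Case (2): $g$ fixes no point of $P_A$. Then $\infty\notin P_A$. At a point outside $P_A$ no element of $H(A)$ has a breakpoint, and the stabilizer in $PSL_2(A)$ lies in a parabolic one-parameter group. As $P_A$ is dense, $g$ is not trivial on any interval. So $g$ has finitely many fixed points on $\pp$ and is parabolic near each. It follows that $g(t)-t$ does not change sign, and we may assume that $g\ge\id$.

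The germ of $g$ at infinity is a nonzero translation. A product of conjugates of $g^{\pm1}$ which lies in $S$ must therefore use both signs equally often. So it suffices to find $h\in S\setminus CC^{-1}$. Take a nontrivial $\beta\ge\id$ in $K$, as in the proof of Lemma~\ref{generated}, and a $K$-conjugate $\beta_1$ of it supported in an interval $(x,\beta(x))$. Then $h=\beta\beta_1^{-1}$ is a nontrivial element of $S$ with $h\ge\id$.

Suppose that $h=vu^{-1}$, where $u\in C$ and $v=cuc^{-1}$ with $c\in H(A)$. Then $v\ge u\ge\id$, so every fixed point of $v$ is fixed by $u$. The two fixed sets have the same finite size. Hence they coincide, and $c$ fixes each of their points. Near each such point $p\in\pp$ choose an orientation-preserving projective coordinate $\theta_p$, with $\theta_p(p)=\infty$, in which $u$ is $t\mapsto t+1$. In this coordinate $c$ is $t\mapsto t+s_p$ on both sides of $p$, for some $s_p\in\rr$.

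Let $(p,q)$ be an arc between consecutive fixed points. The germs of $\theta_p$ and $\theta_q$ at its two ends extend to homeomorphisms $(p,q)\to\rr$ conjugating $u$ to the unit translation. The transition map $m=\theta_q\theta_p^{-1}$ commutes with that translation. Evaluating $cu^j=v^jc\ge u^jc$ at points near $p$, with $j$ large, gives
\[
m(t)+s_q\ge m(t+s_p)\qquad\text{for all }t.
\]
The inequality is strict for some $t$ if $v\ne u$ on $(p,q)$. Integrating over $[0,1]$, we get $s_q\ge s_p$, strictly if $v\neq u$ on $(p,q)$. Going once round the circle gives a contradiction, since $v\ne u$. Hence $n=4$.
\end{proof}

By part (2), every nontrivial normal subgroup of $H(A)$ contains $S$. So the proper quotients of $H(A)$ are exactly the quotients of the group in part (3). For example, the proper quotients of $H$ are the quotients of $\mathrm{Aff}_+(\rr)\times\mathrm{Aff}_+(\rr)\times\rr$, and $H/H'\cong\rr^3$.

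\end{document}
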